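# Anomaly Detection at the Edge: A Binary One-Class SVM Trained to Any Gap in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

This article presents a trainer with a proven guarantee for the one-class support vector machine (OCSVM) with binary weights and a Laplacian kernel, a detector designed for microcontrollers. Its training was recently attempted with quantum optimization and scored by a normalized gap, equal to 0 at the optimum and to 1 for an average random choice. We prove that, for any fixed number $d$ of features, a deterministic classical algorithm reaches any gap $\varepsilon>0$ in time $2^{(1/\varepsilon)^{O(d)}}$ times a polynomial in the input size. This holds for all data, all kernel widths, and any number of support vectors up to half of the training set. Under the gap exponential time hypothesis, the dependence on $\varepsilon$ is optimal up to the constant in $O(d)$. We also show that the two usual classical baselines have no such guarantee, and we derive a decision threshold that needs no faulty data. The results are theoretical, and no experiments are reported.

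---

A sensor mounted on a bearing can warn of damage before the machine stops. When the warning must come from a low-cost microcontroller, the detector has to be small and work with integers. An OCSVM [1] with weights restricted to 0 and 1 meets both needs: it stores a few healthy windows of the signal and adds up their similarities to each new window. The difficulty moves to training, which must decide which windows to store.

Ferraz [2] built a predictive-maintenance pipeline around this detector and trained it with Pauli-correlation encoding (PCE) [3], choosing 32 of 320 windows described by 5 features. Before local search, the median gap was 0.59 with exact simulation and 0.95 with finite shots. Local search by swaps removed most of it, and rounding the weights of the convex OCSVM gave gaps of at most 0.003. These figures come from three instances. They leave open whether a small gap can be reached efficiently in general, and the possible hardness of training is the reason given in [2] for using a quantum optimizer.

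The closest guarantees that we know come from diversity maximization. The local search of Cevallos, Eisenbrand, and Zenklusen [4], which followed their convex-programming method [5], selects $w$ points whose total dissimilarity is within a factor $1-5/w$ of the maximum. Here this permits an additive error of order $w$, which can exceed the whole difference between a random choice and the optimum. For the related Riesz energy, Emmerich proved NP-hardness in the plane [6], and Emmerich and Atta [7] gave an approximation scheme whose time is exponential in the number of selected points.

In this article, we give what is, to our knowledge, the first polynomial-time approximation scheme for the gap of this problem. Along the way, the factor $1-5/w$ becomes $1-\varepsilon/w$ for this kernel in fixed dimension. Two ingredients make this possible. One is a lower bound, valid for all data, on how much the optimum gains over chance. The other is a splitting of the feature space into independent boxes, applied only to the displacement from the convex solution. Our goal is to determine the complexity of training. The constants are large, and we claim no gain in speed or accuracy on the small instances of [2].

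## THE PARTS OF THE TRAINER

### The Binary OCSVM and Its Gap

The training windows are points $v_1,\dots,v_N\in\mathbb R^d$, with repetitions allowed, and the kernel is $2^{-\gamma\|u-v\|_1}$ with $\gamma>0$ [8]. After multiplying the coordinates by $\gamma\ln2$, it becomes $K(u,v)=e^{-\|u-v\|_1}$. We write $K_{ij}=K(v_i,v_j)$, and all distances are $\ell_1$ distances. For $2\le w\le N/2$, training is the problem

$$
E^*=\min_{|S|=w}E(S),\qquad E(S)=\sum_{\{i,j\}\subseteq S}K_{ij}. \tag{1}
$$

Let $W$ be the sum of $K_{ij}$ over all pairs of distinct indices. A uniformly random choice has mean cost $M=W\binom w2/\binom N2$. The gap is

$$
\operatorname{gap}(S)=\frac{E(S)-E^*}{D},\qquad D=M-E^*, \tag{2}
$$

and is set to 0 when $D=0$.

The *degree* of a window is $g_i=\sum_{j\ne i}K_{ij}$. The *dissimilarity* $\delta_{ij}=1-K_{ij}$ is at most $\min\{1,\|v_i-v_j\|_1\}$. It obeys the triangle inequality, because $1-e^{-t}$ is increasing and subadditive. Let $V$ be its mean over all pairs, and $V^*$ its mean over the pairs of an optimal set $T$. Then $M=\binom w2(1-V)$ and $D=\binom w2(V^*-V)$, so

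$$
wV^*\le wV+2D. \tag{3}
$$

For real weights $\lambda\in[0,1]^N$ with sum $w$, let $F(\lambda)=\lambda^{\mathsf T}K\lambda$. This is the convex objective of the usual OCSVM, and $F(\mathbf 1_S)=w+2E(S)$. The letters $c$ and $C$ denote positive constants that depend only on $d$ and may change between occurrences.

### Separated Windows

A set is *$t$-separated* if all its pairwise distances are at least $t>0$. We need the standard packing estimate.

**Lemma 1.** A ball of radius $at$ contains at most $(2a+1)^d$ points of a $t$-separated set $I$. If $t\ge1/12$, then, for every $u\in\mathbb R^d$ and $a\in\{0,1,4\}$,

$$
\sum_{j\in I:\ \|u-v_j\|_1\ge at}K(u,v_j)\le C_0e^{-at},\qquad C_0=\sum_{m\ge0}(2m+11)^de^{-m/12}.
$$

*Proof.* The open balls of radius $t/2$ around the points are disjoint, and comparing volumes gives the first claim. Hence at most $(2m+11)^d$ points have distance to $u$ in $[(a+m)t,(a+m+1)t)$. Each contributes at most $e^{-at}e^{-m/12}$. ∎

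### Rounding With Hamming-Weight Preservation

To make weights binary without changing their sum, we use the pipage rounding of Ageev and Sviridenko [9]. A related rounding appears in [5].

**Lemma 2.** Suppose that $\delta_{ij}\le\tau$ for all $i,j\in J$, and let $\Phi=\sum_{i\in J}\lambda_i(1-\lambda_i)$. In polynomial time, the weights in $J$ can be changed within $[0,1]$ so that their sum is kept, at most one stays fractional, and $F$ grows by at most $\tau\Phi$.

*Proof.* Take two fractional weights in $J$, add $t$ to one, and subtract $t$ from the other. In $F+\tau\Phi$, the coefficient of $t^2$ is $2\delta_{ij}-2\tau\le0$. One end of the feasible interval is therefore no worse than $t=0$, and at that end one more weight is binary. We repeat this step and use $\Phi\ge0$ at the end. ∎

### Bracketing: One Kernel in Many Boxes

The shifting method of Hochbaum and Maass [10] cuts space into boxes and solves each box separately. Discarding a fixed fraction of the interactions is too costly here, since $E^*$ can be of order $w^2$ while $D$ is of order $w$. This happens, for example, with two equal and distant groups of coincident windows.

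We instead replace $K$ by a block-diagonal matrix that dominates it. The idea is borrowed from Neumann bracketing in spectral theory [11]. We write $A\preceq A'$ when $A'-A$ is positive semidefinite.

**Lemma 3.** Let $L\ge1$. For $s\in[0,L)^d$, cut $\mathbb R^d$ into the boxes of the grid $s+L\mathbb Z^d$. There are explicit matrices $K_s\succeq K$ whose entries vanish between different boxes, with the following property. For every $z\in\mathbb R^N$ and integer $Q\ge1$, some $s\in(L/Q)\{0,\dots,Q-1\}^d$ satisfies

$$
z^{\mathsf T}K_sz\le\Bigl(1+\frac{7^d}{L}\Bigr)z^{\mathsf T}Kz+\frac{2d\,5^d}{Q}\|z\|_1^2. \tag{4}
$$

*Proof.* We begin on the line, with $k(x,y)=e^{-|x-y|}$ and cuts $c_a=s+aL$. For $x\in[c_a,c_{a+1})$, let $l(x)=e^{-(x-c_a)}$ and $r(x)=e^{-(c_{a+1}-x)}$. Define

$$
k_s(x,y)=e^{-|x-y|}+2\,l(x)l(y)+2\,r(x)r(y)
$$

when $x$ and $y$ lie in the same interval, and $k_s(x,y)=0$ otherwise.

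Let $l_a$ and $r_a$ be the sums of $z_il(x_i)$ and $z_ir(x_i)$ over interval $a$. The terms of $z^{\mathsf T}kz$ that join different intervals add up to

$$
2\sum_{a<b}r_al_b\,e^{-(b-a-1)L}\le\frac{\sum_a(l_a^2+r_a^2)}{1-e^{-L}}\le2\sum_a(l_a^2+r_a^2).
$$

Thus $k\preceq k_s$.

Next, we average over a uniform $s$. Each of the three terms of $k_s$ becomes a function of $x-y$, and we compare its Fourier transform with $\hat k(\omega)=2/(1+\omega^2)$. The first term becomes $(1-|x-y|/L)_+e^{-|x-y|}$. With $\zeta=1+\mathrm i\omega$, its transform is

$$
2\operatorname{Re}\Bigl[\frac1\zeta-\frac{1-e^{-\zeta L}}{L\zeta^2}\Bigr]\le\Bigl(1+\frac2L\Bigr)\hat k(\omega).
$$

The term with $r$ becomes $\frac2L\int\varphi(t-x)\varphi(t-y)\,dt$, where $\varphi(t)=e^{-t}$ on $(0,L]$ and is zero elsewhere. Its transform is

$$
\frac2L\,\frac{|1-e^{-\zeta L}|^2}{1+\omega^2}\le\frac2L\,\hat k(\omega),
$$

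because $(1+e^{-1})^2<2$. The term with $l$ is its mirror image. By Fourier inversion, $\mathbb E\,k_s\preceq(1+6/L)k$.

In dimension $d$, let $K_s$ be the entrywise product of these matrices over the coordinates. By the Schur product theorem, entrywise products preserve the order between positive semidefinite matrices. Hence $K\preceq K_s$ and, with independent shifts,

$$
\mathbb E\,K_s\preceq(1+6/L)^dK\preceq(1+7^d/L)K.
$$

Finally, each entry of $k_s$ lies in $[0,5]$. As a periodic function of $s$, each of its three terms is monotone on one arc and zero outside it, so the entry has total variation at most 10. Averaging over $Q$ equally spaced shifts therefore changes its mean by at most $10/Q$. It changes the mean of an entry of $K_s$ by at most $d\,5^{d-1}\cdot10/Q$. Thus (4) holds on average over the discrete shifts, and so it holds for one of them. ∎

### The Advantage Over Chance

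An additive error gives a small gap only if the denominator of (2) is not too small. The next lemma shows that the geometry guarantees this.

**Lemma 4.** There are constants $c_1>0$ and $N_0$, depending only on $d$, such that every instance with $N\ge N_0$ satisfies

$$
D\ge c_1\min\{M,\,wV\}. \tag{5}
$$

*Proof.* It suffices to prove (5), with a constant $c<1$, when $N=2w$ and $w$ is at least some $w_1(d)$. Indeed, if $N>2w$, averaging gives $2w$ windows whose mean kernel value is at most $1-V$. The upper bound $M-c\min\{M,wV\}$ on $E^*$ is an increasing function of the mean kernel value, so it passes from these windows to the whole set. If $w<w_1$ and $N\ge N_0=2w_1$, a random $w$-subset of an optimal $w_1$-subset shows that $D/\binom w2$ is at least its value for $w_1$. This gives (5) with the constant $c/w_1$.

So let $N=2w$, with $w$ large. We may assume that $D<wV/16$, and we derive two inequalities.

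First, split the windows into $w$ pairs $P$, and let $K(P)$ be the sum of their kernel values. Choosing one window from each pair at random has mean cost $(W-K(P))/4$. Since $M=(W-w(1-V))/4$,

$$
4D\ge K(P)-w(1-V)=wV-\sum_{\{i,j\}\in P}\delta_{ij}. \tag{6}
$$

Second, let $S$ be a uniformly random $w$-subset and $Y=\sum_{i\in S}g_i-\sum_{i\notin S}g_i$. The costs of $S$ and its complement differ by $|Y|/2$, and taking the better of the two gives $D\ge\mathbb E|Y|/4$. Two given windows $i,j$ lie on opposite sides with probability at least $1/2$. Exchanging them then changes $Y$ by $2|g_i-g_j|$, so $\mathbb E|Y|\ge|g_i-g_j|/2$. Hence

$$
|g_i-g_j|\le8D. \tag{7}
$$

The mean degree is $(2w-1)(1-V)$, so (7) gives $\sum_j\delta_{ij}\le(2w-1)V+8D\le3wV$ for every $i$. Averaging the triangle inequality over all $2w$ intermediate windows yields $\delta_{ij}\le3V$.

Now we repeatedly pair and remove two windows at distance less than $V/2$. The remaining set $I$ is $V/2$-separated and has even size $m$. We complete the removed pairs to a pairing $P$ and distinguish three cases. The constant $\theta\in(0,1)$ depends only on $d$ and is fixed in the last case.

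*Case 1: $m\le w/6$.* The dissimilarities in $P$ add up to at most $wV/2+(w/12)\,3V=3wV/4$. By (6), $D\ge wV/16$.

This case always applies when $V\le1/6$. Indeed, we then have $\delta_{ij}\le1/2$, so all distances are at most $2\delta_{ij}\le6V$, and Lemma 1 gives $m\le25^d\le w/6$. In the other two cases, $I$ is therefore $1/12$-separated.

*Case 2: $w/6<m\le(2-\theta)w$.* Lemma 1 with $a=0$ gives $\sum_{i\in I}g_i\le2wC_0$, so some degree is at most $12C_0$. By (7), the mean degree, and hence $w(1-V)$, is at most $12C_0+8D$. At least $\theta w/2$ pairs were removed, each with kernel value above $1/2$. Then (6) gives $4D\ge\theta w/4-12C_0-8D$. For large $w$, it follows that $D\ge\theta w/96\ge\theta wV/96$.

*Case 3: $m>(2-\theta)w$.* We build a pairing $P'$ of $I$ by repeatedly removing a closest pair. When that pair has distance $t$, the current set is $t$-separated. By Lemma 1, its removal lowers the cost of the current set by at most $2C_0e^{-t}$. Hence $K(P')\ge E(I)/(2C_0)$.

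Let $q=w/m$, so that $1/2\le q<1/(2-\theta)$. We choose $w-m/2$ pairs of $P'$ uniformly and take both of their windows. From every other pair, we take one window at random. This selects $w$ windows, each with probability $q$. Two windows of the same pair are selected together with probability $2q-1$. For windows of different pairs, the probability is at most $q^2$, because the pairs are drawn without replacement. Therefore

$$
E^*\le q^2E(I)-(1-q)^2K(P')\le\Bigl[q^2-\frac{(1-q)^2}{2C_0}\Bigr]W.
$$

At $q=1/2$, the bracket equals $\frac14(1-\frac1{2C_0})$. We fix $\theta$ so small that it stays below $\frac14(1-\frac1{4C_0})$. Since $W/4=M(1+\frac1{2w-2})$, we get $D\ge M/(8C_0)$ for large $w$. ∎

## MODELING THE TWO REGIMES

By Lemma 4, the error must be small relative to $wV$ when the windows interact strongly, and relative to $M$ when they interact weakly. We give one algorithm for each regime. In both, $\eta\in(0,1)$ is an accuracy parameter and $h=\lceil1/\eta\rceil$. The symbol "poly" denotes a polynomial in the input size whose degree depends only on $d$.

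### Dense Data

**Proposition 1.** On every instance, a $w$-subset with $E(S)\le E^*+C\eta\,wV^*$ can be found in time $\exp\bigl(C\eta^{-2d}\log(2/\eta)\bigr)\cdot\mathrm{poly}$.

*Proof.* The algorithm has four steps.

*Step 1: fixing the outliers.* This step follows Cevallos, Eisenbrand, and Morell [12]. Some $a\in T$ has $\sum_{j\in T}\delta_{aj}\le(w-1)V^*$. For $u\notin T$, replacing $a$ by $u$ cannot lower the cost, so $\sum_{j\in T\setminus\{a\}}\delta_{uj}\le(w-1)V^*$ as well. Summing the triangle inequality over $j\in T\setminus\{a\}$ gives $\delta_{au}\le2V^*$.

Let $t$ be the largest distance from $v_a$ to a window outside $T$, and let $\sigma=\min\{1,t\}$. Since $1-e^{-t}\ge\sigma/2$, we have $\sigma\le4V^*$. Windows farther than $t$ from $v_a$ belong to $T$, and we fix their weights to 1. We call the others *free*. Any two free windows have dissimilarity at most $2\sigma$.

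The algorithm tries the at most $N^2$ candidates for $(a,t)$, skips those that fix more than $w$ windows, and keeps the best output. We analyze the correct candidate. If $t=0$, every completion is optimal, so we assume $t>0$.

*Step 2: relaxing and bracketing.* Let $\Lambda$ be the polytope of vectors in $[0,1]^N$ with sum $w$ and the fixed weights equal to 1. We compute a minimizer $\mu$ of $F$ over $\Lambda$. For the analysis, let $z=\mathbf 1_T-\mu$. The optimality of $\mu$ gives $\mu^{\mathsf T}Kz\ge0$. Lemma 2, applied to the free windows, turns $\mu$ into a binary vector and adds at most $2\sigma w$ to $F$. Consequently,

$$
z^{\mathsf T}Kz\le F(\mathbf 1_T)-F(\mu)\le2\sigma w. \tag{8}
$$

If $t>1$, we try all the shifts of Lemma 3, with $L=h$ and $Q=\lceil w/\eta\rceil$. If $t\le1$, we use $K_s=K$ and a single box of side $2t$ centered at $v_a$. Define

$$
G_s(\lambda)=F(\mu)+2\mu^{\mathsf T}K(\lambda-\mu)+(\lambda-\mu)^{\mathsf T}K_s(\lambda-\mu).
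$$

This function is convex and satisfies $G_s\ge F$. On $\Lambda$, it is a constant plus one term for each box. By (4), (8), and $\|z\|_1\le2w$, some shift satisfies

$$
G_s(\mathbf 1_T)-F(\mathbf 1_T)=z^{\mathsf T}(K_s-K)z\le C\eta\sigma w. \tag{9}
$$

Here we used that $\sigma=1$ when $t>1$, and that the left side is zero otherwise.

*Step 3: solving the boxes.* We cut each box into cells of side at most $\eta\sigma$. In both cases, $C\eta^{-2d}$ cells per box suffice. The *mass* of a box or cell is the total weight of its free windows. We call $\lambda\in\Lambda$ *admissible* if every box has integer mass and every cell has a mass in $\{0,1,\dots,h-1\}\cup[h,\infty)$. The vector $\mathbf 1_T$ is admissible.

For each box that contains free windows, we enumerate its mass and the $h+1$ alternatives for each of its cells. Every combination leaves a convex quadratic program, and there are at most $(w+1)(h+1)^{C\eta^{-2d}}$ of them per box. A dynamic program over the boxes, with the accumulated mass as its state, then finds an admissible minimizer $\lambda$ of $G_s$. By (9),

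$$
F(\lambda)\le G_s(\lambda)\le G_s(\mathbf 1_T)\le F(\mathbf 1_T)+C\eta\sigma w.
$$

*Step 4: rounding.* We apply Lemma 2 inside every cell, with $\tau=d\eta\sigma$. In total, $F$ grows by at most $d\eta\sigma w$. A cell of integer mass is now binary. Every other cell has mass at least $h$ and one fractional weight, so at most $w/h\le\eta w$ fractional weights remain.

Their sum is an integer. One more application of Lemma 2, with $\tau=2\sigma$ and $\Phi\le\eta w/4$, makes them all binary. The resulting $w$-subset has $F(\mathbf 1_S)\le F(\mathbf 1_T)+C\eta\sigma w$, and $\sigma\le4V^*$ completes the proof. ∎

### Sparse Data

**Proposition 2.** Let $A=2\cdot9^d$ and $\eta\le1/(8A^2)$. If $M\le\eta^2w$, a $w$-subset with $E(S)\le E^*+C\eta M$ can be found in time $\exp(C\eta^{-d})\cdot\mathrm{poly}$.

*Proof.* Write $M=we^{-\ell}$, so that $e^{-\ell/2}\le\eta$. While more than $Aw$ windows remain, we delete one of largest degree in the current set. This never raises the mean kernel value, so the remaining set $R$ has $E(R)\le M\binom{Aw}2/\binom w2\le2A^2M$.

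At most $E(R)e^{\ell/2}\le2A^2\eta w$ pairs of $R$ are closer than $\ell/2$. Deleting their windows removes at most $4A^2\eta w\le w/2$ points and leaves an $\ell/2$-separated set $I$.

*Case 1: $N>Aw$.* Then $|I|\ge9^dw$. We repeatedly select a window of $I$ and discard all those within distance $2\ell$ of it. Each step uses up at most $9^d$ windows, so we obtain a $2\ell$-separated set of size $w$. By Lemma 1, its cost is at most $C_0we^{-2\ell}\le C_0\eta M$.

*Case 2: $N\le Aw$.* Now $R$ is the whole training set, and $W\le2A^2M$. The optimum $T$ has $j\le4A^2\eta w\le w/2$ windows outside $I$. Since $N\ge2w$, the set $I\setminus T$ has at least $w/2$ windows, and its $j$ smallest degrees add up to at most $4jW/w$. Using those windows as replacements gives a $w$-subset $T'\subseteq I$ with $E(T')\le E^*+C\eta M$.

For $b=0,\dots,h-1$, cut every coordinate at the points $2\ell(b+h\mathbb Z)$. A pair at distance less than $2\ell$ is separated for at most $d$ values of $b$. By Lemma 1 with $a=4$, all the other pairs of $I$ have total kernel value at most $NC_0e^{-2\ell}\le C\eta M$. For some $b$, the separated pairs of $I$ therefore have total kernel value at most $d\eta W+C\eta M=O(\eta M)$.

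Each box contains at most $(4dh+1)^d$ windows of $I$. We enumerate its subsets and combine the boxes by dynamic programming. This gives the $w$-subset of $I$ with the least cost inside the boxes. That cost is at most $E(T')$, and the separated pairs add at most $C\eta M$. ∎

## HOW WE ASSESSED THE TRAINER

**Instances and metric.** The training guarantee is a worst-case statement, with no assumption on the distribution or spacing of the windows. The metric (2) measures the advantage over a random choice, in the sense of Håstad and Venkatesh [13]. In [2], the best known cost stands in for $E^*$. When that cost is below $M$, this substitution can only lower a gap that is at most 1, so our upper bound also holds under that convention.

**Comparisons.** We examine the two classical methods of [2]. *Top-$w$ rounding* solves the convex OCSVM and keeps its $w$ largest weights. *Local search* exchanges one selected and one unselected window while the cost decreases.

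**Cost model.** The coordinates and $\gamma$ are rational numbers of at most $B$ bits. Convex quadratic programs with rational data are solvable exactly in polynomial time [14]. The kernel values are irrational in general, but finite precision suffices. Unless all windows coincide, $V\ge2^{-O(B)}/N^2$. Proposition 1 tolerates additive errors of $\eta V$, and Proposition 2 tolerates errors of $\eta$ once all costs are divided by $M$. It is thus enough to keep $O(B+\log(N/\eta))$ bits of the rescaled coordinates, thresholds, and matrix entries. Adding a tiny multiple of the identity keeps the rounded matrices positive semidefinite, and the constraints, which have integer data, are met exactly. Only for the bounded-size instances with $N<N_0$ do we count an exact comparison of two costs as one operation.

**Hardness assumptions.** Let $\alpha(G)$ be the size of a largest independent set of a graph $G$. On $n$-vertex graphs of maximum degree 3, computing $\alpha(G)$ is NP-hard [15]. We also use the gap exponential time hypothesis (Gap-ETH) [16]. Through the linear-size reductions of [15], [17], it implies that, for some $\beta>0$, no algorithm approximates $\alpha(G)$ on these graphs within $\beta n$ in time $2^{o(n)}$.

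## RESULTS

### Training the OCSVM to Any Gap

**Theorem 1.** Fix $d$. For all training windows, all $\gamma>0$, all $2\le w\le N/2$, and all $\varepsilon\in(0,1)$, a deterministic algorithm finds a set $S$ of exactly $w$ support vectors with $\operatorname{gap}(S)\le\varepsilon$ in time

$$
\exp\bigl(C\varepsilon^{-6d}\log(2/\varepsilon)\bigr)\cdot\mathrm{poly}(N,B).
$$

*Proof.* If $N<N_0$, we enumerate. Otherwise, let $\eta=c\varepsilon$, with $c$ sufficiently small.

If $M\le\eta^2w$, then $1-V=M/\binom w2\le2\eta^2\le1/2$, so $M\le wV$. Lemma 4 gives $M\le D/c_1$, and the error of Proposition 2 is at most $C\eta D/c_1\le\varepsilon D$.

If $M>\eta^2w$, then $\min\{M,wV\}\ge\eta^2wV$, so Lemma 4 gives $wV\le D/(c_1\eta^2)$. We run Proposition 1 with accuracy $\eta^3$. By (3), its error is at most

$$
C\eta^3\Bigl(\frac1{c_1\eta^2}+2\Bigr)D\le\varepsilon D.\qquad∎
$$

For comparison with [4], the largest total dissimilarity of $w$ windows is $\binom w2V^*$. Proposition 1 with $\eta=c\varepsilon$ approximates it within the factor $1-\varepsilon/w$, in place of $1-5/w$. The result of [4] covers more general dissimilarities and arbitrary dimension.

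### The Price of a Small Gap

The exponential dependence on $1/\varepsilon$ cannot be removed. The reduction follows the subdivision technique used for unit disk graphs [18], with paths routed through a grid in the spirit of [19].

**Theorem 2.** Fix $d\ge3$, and let $k=\lfloor(d-1)/2\rfloor$. Reaching gap $1/(5N)$ is NP-hard. Under Gap-ETH, no algorithm reaches every gap $\varepsilon$ in time $2^{o(\varepsilon^{-k})}\mathrm{poly}(N,B)$.

*Proof.* Take a graph of maximum degree 3 and add one disjoint triangle per vertex. This raises its independence number by a known amount. The resulting graph $G$, with $n$ vertices, has $\alpha(G)\le n/2$.

We work in $\mathbb Z^k\times\mathbb Z^k\times\mathbb Z$, setting any remaining coordinate to zero. Inside a cube of side $O(n^{1/k})$ around the origin, give the vertices distinct labels $p_u\in(3\mathbb Z)^k$ and the edges distinct nonzero labels $b\in\mathbb Z^k$. The edges at $u$ receive distinct *ports* among $p_u-e_1$, $p_u$, and $p_u+e_1$. An edge $uu'$ with label $b$ and ports $a,a'$ follows shortest lattice paths through

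$$
(p_u,0,0),\ (a,0,0),\ (a,b,0),\ (a,b,1),\ (a',b,1),\ (a',b,0),\ (a',0,0),\ (p_{u'},0,0).
$$

At height 0, the interior of this route uses only its own ports. At height 1, it uses only its own edge label. Thus the routes meet only at shared endpoints.

We multiply all coordinates by 10 and place a window every 2 units along the routes, including one at each vertex. If a route has an odd number of interior windows, we modify one of its vertical segments. The window at height 4 is replaced by two windows, at heights 3 and 5, both displaced by one unit in the first coordinate.

Consecutive windows of a route are now at distance 2, and all other pairs are at distance at least 4. The pairs at distance 2 form a graph $G'$ on $N=O(n^{1+1/k})$ vertices, obtained by subdividing each edge of $G$ an even number of times. Subdividing an edge twice raises the independence number by exactly one [20]. Hence

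$$
\alpha(G')=\alpha(G)+(N-n)/2\le N/2.
$$

Take $\gamma=\lceil\log_2N\rceil$ in the base-2 kernel, and let $\kappa=2^{-2\gamma}\le N^{-2}$. Edges have kernel value $\kappa$, and all other pairs together contribute at most $\kappa/2$. Thus $D\le W\le2N\kappa$. For $w=\alpha(G')$, we also have $E^*\le\kappa/2$, so a set of gap at most $\varepsilon$ contains at most $1/2+2N\varepsilon$ edges.

We run the trainer for every $2\le w\le N/2$, delete one end of each edge in its output, and keep the largest independent set found. Its size is at least $\alpha(G')-1/2-2N\varepsilon$. With $\varepsilon=1/(5N)$, this determines $\alpha(G)$. With $\varepsilon=c\beta n^{-1/k}$ and large $n$, it approximates $\alpha(G)$ within $\beta n$, for any fixed $\beta>0$. The assumed running time would then be $2^{o(n)}$. ∎

Under Gap-ETH, the best possible dependence on the gap is therefore $2^{(1/\varepsilon)^{\Theta(d)}}$. The reduction also applies to quantum trainers: one that runs in time polynomial in $N$, $B$, and $1/\varepsilon$ would imply $\mathrm{NP}\subseteq\mathrm{BQP}$.

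### The Classical Baselines

The baselines did well in [2], but neither can replace the algorithm of Theorem 1, even with a single feature.

**Proposition 3.** For $d=1$, top-$w$ rounding has gap above 10 on an instance with $N=320$ and $w=32$. Local search has local optima with gap above $1/12$ for arbitrarily large $w$.

*Proof.* For rounding, take 160 pairs of windows. Let the kernel value inside a pair be $\kappa=0.99$ for 16 of them and $\kappa=0.999$ for the others, and move the pairs infinitely far apart. The unique convex optimum gives each window a weight proportional to $1/(1+\kappa)$. Rounding therefore selects 16 whole pairs, at cost 15.84. In this limit, $E^*=0$ and

$$
M=\frac{32\cdot31}{320\cdot319}\cdot159.696<1.56.
$$

By continuity, the gap stays above 10 for large finite separations and nearby rational coordinates.

For local search, use the kernel $2^{-|x-y|}$ and groups centered at $0,H,\dots,2tH$. Groups at even multiples of $H$ have two sites, with offsets $\pm3/2$. The others have three sites, with offsets $-2,0,2$. Every site holds two identical windows, so $N=10t+4$. Let $S$ contain one window at each site of the two-site groups and one at the center of each three-site group, so $w=3t+2$.

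For large $H$, no swap improves $S$:

- Exchanging a window for its copy changes nothing.
- Moving a central window to a side of its own group changes its interaction from $X+Y$ to $4X+Y/4$, where $X$ and $Y$ come from the two directions. This is an increase, because $X/Y\to1$ as $H\to\infty$.
- In the same limit, every other swap saves at most $1/8$ and costs at least $1/4$.

As $H\to\infty$, $E(S)\to(t+1)/8$. A better set takes both outer sites of every three-site group, one site of every two-site group, and the second site of one such group. Its cost tends to $t/16+1/8$. Also, $W\to7.75t+2.5$, so $M<0.7t$ for large $t$ and $H$. The gap then exceeds $1/12$. ∎

### A Threshold From Healthy Windows Only

The detector raises an alarm on a window $u$ when $\sum_{i\in S}K(v_i,u)<\rho$. In [2], $\rho$ is tuned on artificially damaged bearings, and an unsupervised rule is left open. Conformal calibration [21] gives one if some healthy windows are held out. A certified training error gives one that holds out nothing, by the leave-one-out argument for support vectors [22].

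**Proposition 4.** Let $S$ and a bound $\Delta\ge E(S)-E^*$ be computed from the training windows, and set

$$
\rho=\max_{j\in S}\sum_{i\in S\setminus\{j\}}K_{ij}-\Delta.
$$

If the training windows and a new healthy window are exchangeable, the probability of a false alarm is at most $w/(N+1)$.

*Proof.* If $u$ raises an alarm, replacing the maximizing window $j$ by $u$ gives a cost below $E(S)-\Delta\le E^*$. Thus $u$ belongs to every optimal $w$-subset of the $N+1$ windows. At most $w$ windows have this property, and exchangeability makes all $N+1$ equally likely to have it. ∎

Theorem 1 supplies the computable bound $\Delta=\varepsilon(M-E(S))/(1-\varepsilon)$. The convex relaxation supplies another one for any trainer. For the sizes of [2], the false-alarm bound is $32/321<10\%$. The probability includes the draw of the training set, and exchangeability may fail between different bearings. A large $\Delta$ makes the threshold conservative, and the proposition says nothing about missed faults.

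## CONCLUSION

We showed that the binary OCSVM with a Laplacian kernel can be trained to any fixed gap in classical polynomial time, whenever the number of features is fixed and at most half of the windows are selected. In that setting, a quantum optimizer cannot offer a superpolynomial speedup in the input size. Training does become NP-hard when the gap must shrink like $1/N$. The algorithm also gives a rigorous form to the closing suggestion of [2], to relax first and then optimize what remains: the displacement from the convex solution has small energy, and so it can be optimized box by box.

The study is a worst-case analysis, and its constants make the full algorithm impractical at $d=5$ and $N=320$. It does not address feature selection, the design of PCE circuits, or detection accuracy on real bearings. Next steps include closing the distance between the exponents $\lfloor(d-1)/2\rfloor$ and $6d$, extending the bracketing to the Gaussian kernel, and testing coarse versions of the trainer and the threshold on measured data.

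## CODE AND DATA AVAILABILITY

No code or data were used. All empirical figures are quoted from [2].
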